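\documentclass[a4paper,12pt]{amsart}
\usepackage[a4paper,hscale=0.75,vscale=0.78,centering]{geometry}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{assumption}{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pp}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title[Optimal couplings of L\'evy processes]{Optimal couplings of L\'evy processes and L\'evy-driven SDEs: rigidity and sharp bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine all L\'evy processes in $\R^d$ for which co-adapted couplings, and in particular Markovian ones, attain the total variation distance between transition laws. Apart from the void case of singular laws, they are exactly the isotropic unimodal processes, up to a drift and a linear change of coordinates. No moment, symmetry or smoothness assumption is made. The same rigidity holds for every strictly concave transport cost. For SDEs driven by isotropic noise with a strictly decreasing L\'evy density, we show that optimal co-adapted couplings exist only in the Ornstein--Uhlenbeck case. For nonlinear drifts we obtain dimension-free Kantorovich bounds, which are sharp when the dissipativity profile is concave.
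\end{abstract}

\maketitle

\section{Introduction}

Let $(L_t)_{t\ge0}$ be a L\'evy process in $\R^d$ with L\'evy measure $\nu$. Write $\mu_t$ for the law of $L_t$ and $\widehat\mu_t=e^{-t\psi}$ for its Fourier transform. This paper is about couplings of the equation
\begin{equation}\label{SDE}
dX_t=b(X_t)\,dt+dL_t\,,
\end{equation}
where $b$ is continuous and one-sided Lipschitz. Its transition kernels are denoted by $p_t(x,\cdot)$. The case $b=0$ is that of the L\'evy process itself.

A \emph{cost} is a nonzero concave function $f:[0,\infty)\to[0,\infty)$ with $f(0)=0$. It defines the Kantorovich distance
\[
W_f(\rho_1,\rho_2)=\inf_\pi\int f(|x-y|)\,\pi(dx\,dy)\,,
\]
where $\pi$ runs over all couplings of $\rho_1$ and $\rho_2$. For $f=\one_{(0,\infty)}$ this is $\frac12\|\rho_1-\rho_2\|_{TV}$. We call $f$ \emph{strict} if $f(r+s)<f(r)+f(s)$ for all $r,s>0$. Strictly concave costs are strict, and so are costs with a jump at zero.

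A \emph{co-adapted coupling} from $(x,y)$ is a pair $(X_t,Y_t)_{t\ge0}$ of c\`adl\`ag processes, started at $(x,y)$ and adapted to one filtration $(\mathcal F_t)$, such that the conditional laws of $X_{t+s}$ and $Y_{t+s}$ given $\mathcal F_t$ are $p_s(X_t,\cdot)$ and $p_s(Y_t,\cdot)$. It is \emph{Markovian} if the pair is also a Markov process. It is \emph{optimal for $f$ at time $T$} if
\[
\E f(|X_T-Y_T|)=W_f\big(p_T(x,\cdot),p_T(y,\cdot)\big)\,,
\]
and \emph{maximal at time $T$} if this holds for $f=\one_{(0,\infty)}$. Note that the right-hand side is an infimum over all couplings, co-adapted or not.

Co-adapted couplings are the ones that can be analysed by stochastic calculus. The reflection coupling of Lindvall and Rogers \cite{LR} was used by Eberle \cite{Eb} to obtain contraction rates for diffusions. Majka \cite{Ma} developed the corresponding theory for \eqref{SDE} with rotationally invariant jumps. Guided by optimal transport \cite{Mc,HS}, he lets the two copies jump to the same point when possible and reflects the remaining jumps. Whether this coupling is optimal is left open in \cite[Section 2.1]{Ma}, and the rates obtained there are only argued to be close to optimal in some cases. Luo and Wang \cite{LW} removed the symmetry assumption by using another coupling, see also \cite{LSW}. They point to the optimality of couplings of non-symmetric L\'evy processes as an open problem.

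For diffusions the optimality question is well understood. Hsu and Sturm \cite{HS} proved that reflection is the unique Markovian maximal coupling of Brownian motions. Kuwada \cite{Ku} and Banerjee and Kendall \cite{BK} showed that such couplings exist only in the presence of strong symmetries, and \cite{BCS} contains negative results for kinetic Langevin diffusions. For jump processes, B\"ottcher \cite{Bo} constructed the Markovian maximal coupling of subordinate Brownian motions. Kendall, Majka and Mijatovi\'c \cite{KMM} found the best coupling \emph{within the Markovian class} for one-dimensional compound Poisson processes with unimodal jumps; see \cite{LO} for optimisation within the co-adapted class. To our knowledge, the question of which jump processes have optimal co-adapted couplings has remained open. The arguments for diffusions use path continuity and small-time heat kernel asymptotics, neither of which is available for a general L\'evy process.

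We answer this question for L\'evy processes under a single assumption.

\begin{assumption}\label{A1}
For some $t_0>0$, the law $\mu_{t_0}$ is not singular with respect to Lebesgue measure.
\end{assumption}

This is the condition for the existence of successful couplings of any kind, see \cite{SW}. If it fails, then $\mu_t$ is singular to almost all of its translates, so that from almost every pair of points every coupling is trivially maximal.

A probability measure is \emph{isotropic unimodal} if it is a mixture of $\delta_0$ and of uniform distributions on balls centred at $0$. Equivalently, it consists of an atom at $0$ and a radially nonincreasing density. This class is closed under convolution and under weak limits. We call $L$ isotropic unimodal if every $\mu_t$ is. By Watanabe \cite{Wa}, this holds if and only if $L$ is rotationally invariant and $\nu$ has a radially nonincreasing density. A Gaussian part is allowed.

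Our main result is the following.

\begin{theorem}\label{main}
Let $L$ be a L\'evy process in $\R^d$, $d\ge1$, satisfying Assumption \ref{A1}, and let $b=0$. The following are equivalent.
\begin{enumerate}
\item[(i)] For all $x,y\in\R^d$ and $T>0$ there is a co-adapted coupling from $(x,y)$ that is maximal at time $T$.
\item[(ii)] There are $\gamma\in\R^d$ and an invertible matrix $M$ such that $M(L_t-\gamma t)$ is isotropic unimodal.
\end{enumerate}
If they hold, then in the coordinates given by $M$ the mirror coupling of Lemma \ref{construction} is Markovian and optimal for every cost at every time. Up to equality in law, it is the only co-adapted coupling that is maximal at all times.
\end{theorem}

The coupling in (i) may depend on $T$. The substance of the theorem is the implication from (i) to (ii), which produces a Euclidean structure, rotational symmetry and a monotone L\'evy density from the existence of optimal couplings alone.

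\begin{corollary}\label{costs}
Let Assumption \ref{A1} hold, let $b=0$ and let $f$ be a strict cost. If for all $x,y,T$ some co-adapted coupling from $(x,y)$ is optimal for $f$ at time $T$, then (ii) holds.
\end{corollary}

\begin{remark}
For a pure jump process the mirror coupling has the jump rates prescribed in \cite{Ma}, with the truncation of large jumps removed. Among the rotationally invariant processes considered there, this coupling is therefore optimal exactly when the L\'evy density is radially nonincreasing. Otherwise no co-adapted coupling is optimal for a strict cost at all times and from all starting points. The same negative conclusion holds whenever $\nu$ is not symmetric, which settles the strongest form of the question in \cite{LW}.
\end{remark}

We next allow a drift. The following theorem is a counterpart for jump noise of the Euclidean rigidity theorem in \cite{BK}. It applies, for instance, to all isotropic stable processes of index less than $2$.

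\begin{theorem}\label{drift}
Let $L$ be isotropic unimodal, with a L\'evy density that is a strictly decreasing function of $|v|\in(0,\infty)$. Let $b$ be Lipschitz and let $f$ be a strict cost. There exist co-adapted couplings of \eqref{SDE} from all pairs $(x,y)$, optimal for $f$ at all times, if and only if
\[
b(x)=\lambda x+Sx+c
\]
with $\lambda\in\R$, $c\in\R^d$ and a skew-symmetric matrix $S$.
\end{theorem}

For a nonlinear drift one can still ask for the best bound that is valid for all drifts with a given dissipativity profile. Let $\beta:\R\to\R$ be odd and locally Lipschitz, with $\beta'$ bounded above, and suppose that
\begin{equation}\label{profile}
\ip{b(x)-b(y)}{x-y}\le\beta(|x-y|)\,|x-y|\qquad\text{for all }x,y\in\R^d\,.
\end{equation}
In the notation of \cite{Ma} this reads $-r\kappa(r)\le\beta(r)$. Let $L^1$ be the first coordinate of $L$, let $U$ solve
\[
dU_t=\beta(U_t)\,dt+2\,dL^1_t\,,\qquad U_0=r\,,
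\]
and put $G_t(r,a)=\Pp(U_t>a)-\Pp(U_t<-a)$.

\begin{theorem}\label{sharp}
Let $L$ be isotropic unimodal and let $b$ be continuous and satisfy \eqref{profile}. For $t>0$ and $r=|x-y|$ there is a coupling $(X_t,Y_t)$ of $p_t(x,\cdot)$ and $p_t(y,\cdot)$ with $\Pp(|X_t-Y_t|>a)\le G_t(r,a)$ for all $a\ge0$. Hence every cost $f$ satisfies
\begin{equation}\label{bound}
W_f\big(p_t(x,\cdot),p_t(y,\cdot)\big)\le\int_{[0,\infty)}G_t(r,a)\,df(a)\,,
\end{equation}
where $df$ has the atom $f(0+)$ at zero.

Suppose that $\beta$ is concave on $[0,\infty)$, and that $d=1$ or $\beta$ is Lipschitz. Then there is a drift satisfying \eqref{profile} for which \eqref{bound} is an equality for all $t$, $r$ and $f$, with $x=-y=re_1/2$.
\end{theorem}

For such profiles, the best constant $c$ in the contraction inequality of \cite{Ma} that is valid for all admissible drifts is thus the largest $c$ for which the right-hand side of \eqref{bound} is at most $e^{-ct}f(r)$ for all $t,r$. Comparison with a one-dimensional model is a familiar idea for diffusions \cite{CW,Eb,AC}. For the fractional Laplacian, the corresponding estimate on the generator goes back to \cite{KNV}.

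\begin{remark}
Theorems \ref{main} and \ref{drift} concern couplings from all pairs of starting points. We do not classify the processes that have a maximal co-adapted coupling from one particular pair. Nor do we treat \eqref{SDE} with both a nonlinear drift and non-isotropic noise.
\end{remark}

The paper is arranged as follows. Section \ref{S2} constructs the mirror coupling and derives a necessary condition for maximality. Section \ref{S3} proves Theorem \ref{main} and Section \ref{S4} proves Theorem \ref{drift}. Section \ref{S5} contains the proof of Theorem \ref{sharp} and examples.

\section{Construction of the coupling}\label{S2}

\subsection{The mirror coupling}

The kernel used here, and the duality argument for its optimality, are those of Hsu and Sturm \cite{HS}. For an open half-space $\Pi$, let $R_\Pi$ be the reflection in $\partial\Pi$ and set
\[
E_\Pi=\{(w,w):w\in\R^d\}\cup\{(w,R_\Pi w):w\in\Pi\}\,.
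\]
For $x\ne y$, let $\Pi(x,y)$ be the half-space of points closer to $x$ than to $y$.

We shall use an elementary inequality. If $f:[0,\infty)\to\R$ is concave with $f(0)=0$, and $F$ is its odd extension, then
\begin{equation}\label{odd}
F(2a)-F(2a')\le2f(a-a')\qquad\text{for }a\ge a'\,.
\end{equation}
This is concavity when $a\ge0\ge a'$, and subadditivity otherwise.

\begin{lemma}\label{static}
A probability measure on $E_\Pi$ is determined by its marginals, and it is an optimal coupling of them for every cost. If $\rho$ is isotropic unimodal and $x\ne y$, then $\delta_x*\rho$ and $\delta_y*\rho$ have a coupling carried by $E_{\Pi(x,y)}$.
\end{lemma}

\begin{proof}
The first marginal of the off-diagonal part is the restriction to $\Pi$ of the difference of the two marginals. This gives the first claim.

Let $\ell$ be the signed distance to $\partial\Pi$, positive on $\Pi$. For a bounded cost $f$, put $\varphi=\frac12F(2\ell)$. By \eqref{odd} and the monotonicity of $f$, we have $\varphi(w)-\varphi(w')\le f(|w-w'|)$, with equality on $E_\Pi$. Integration proves optimality. For a general cost, apply this to $f\wedge n$ and let $n\to\infty$.

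Finally, $\delta_x*\rho-\delta_y*\rho$ is nonnegative on $\Pi(x,y)$ and changes sign under the reflection. Leave the common mass in place and reflect the rest.
\end{proof}

\begin{lemma}\label{construction}
Suppose that $p_t(x,\cdot)=\delta_{\Phi_tx}*\rho_t$, where $(\Phi_t)$ is a flow of similarities of $\R^d$ and each $\rho_t$ is isotropic unimodal. Let $x\ne y$ and $\Pi=\Pi(x,y)$. Up to equality in law there is exactly one co-adapted coupling from $(x,y)$ such that $(X_t,Y_t)\in E_{\Phi_t\Pi}$ almost surely for each $t$. It is Markovian and optimal for every cost at every time.
\end{lemma}

We call it the \emph{mirror coupling}.

\begin{proof}
Let $(x',y')\in E_{\Phi_t\Pi}$. By Lemma \ref{static}, exactly one coupling of $p_s(x',\cdot)$ and $p_s(y',\cdot)$ is carried by $E_{\Phi_{t+s}\Pi}$. The composition of two such kernels has the right marginals and is carried by the right set. By uniqueness the kernels satisfy the Chapman--Kolmogorov equations, so they define a Markov process. Each of its coordinates is Markov with kernels $p_t$ in the joint filtration, and thus has a c\`adl\`ag modification. Any co-adapted coupling with the stated property has these same conditional laws. Optimality follows from Lemma \ref{static}.
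\end{proof}

\subsection{Necessary conditions for optimality}

The first lemma is the known fact that optimal plans for strict costs do not move common mass, cf.\ \cite{GM}.

\begin{lemma}\label{strict}
A coupling that is optimal for a strict cost at time $T$ is maximal at time $T$.
\end{lemma}

\begin{proof}
The optimal cost is finite, as the synchronous coupling shows. Let $\pi'$ be the off-diagonal part of the law of $(X_T,Y_T)$. It suffices to show that the marginals of $\pi'$ are mutually singular.

If they are not, gluing along their common part gives a nonzero measure on triples $(w_1,w_2,w_3)$ whose $(w_1,w_2)$- and $(w_2,w_3)$-marginals are both at most $\pi'/2$. Replace these two pieces of $\pi'$ by the images of that measure under $(w_1,w_3)$ and $(w_2,w_2)$. The marginals are unchanged and the cost strictly decreases, a contradiction.
\end{proof}

The second lemma says that no cancellation can occur when a maximal coupling is restarted. Versions of it underlie \cite{HS,Ku,BK}.

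\begin{lemma}\label{sign}
Let $(X,Y)$ be a co-adapted coupling from $(x,y)$ that is maximal at time $T$. Let $h:\R^d\to\{-1,1\}$ be a Borel function such that the measure $h\cdot(p_T(x,\cdot)-p_T(y,\cdot))$ is nonnegative. Then for each $t\in[0,T)$, almost surely,
\[
h\cdot\big(p_{T-t}(X_t,\cdot)-p_{T-t}(Y_t,\cdot)\big)\ \text{ is a nonnegative measure.}
\]
\end{lemma}

\begin{proof}
We have $h(X_T)-h(Y_T)\le2\cdot\one_{\{X_T\ne Y_T\}}$, and by maximality the two sides have the same expectation. So $h(X_T)=1$ and $h(Y_T)=-1$ almost surely on $\{X_T\ne Y_T\}$. Hence $(h\one_C)(X_T)\ge(h\one_C)(Y_T)$ for every Borel set $C$. Condition on $\mathcal F_t$ and let $C$ run through a countable algebra generating the Borel sets.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{S3}

Lemma \ref{construction}, with $\Phi_tx=x+\gamma t$, shows that (ii) implies (i) and that the mirror coupling is optimal. Corollary \ref{costs} follows from the theorem and Lemma \ref{strict}. It remains to deduce (ii) from (i) and to prove uniqueness.

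Here is the idea. If $g$ is a transition density, Lemma \ref{sign} forces the law of $g(u-L_1)$ to be the same for all $u$ on a suitable level surface. After a long time $g$ is nearly affine on the unit scale, and a compact level surface has normals in every direction. It follows that all one-dimensional projections of $L_1-\gamma$ agree in law up to scale. This gives symmetry, and symmetry permits a second-order expansion which identifies the coupling. The use of invariant level surfaces and large times is reminiscent of Alessandrini's symmetry theorem for the heat equation \cite{Al}.

Throughout this section $b=0$ and Assumption \ref{A1} holds. We write $\|\cdot\|$ for the supremum norm, $\Delta_v\varphi=\varphi(\cdot+v)-\varphi$ and $D_t(v)=\frac12\|\delta_v*\mu_t-\mu_t\|_{TV}$. Let $g_t$ be a Borel density of the absolutely continuous part of $\mu_t$, and let $\varepsilon_t$ be the mass of the singular part.

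\subsection{Auxiliary estimates}

\begin{lemma}\label{aux}
Let $\varphi\ge0$ be a bounded Borel function with $0<\int\varphi<\infty$.
\begin{enumerate}
\item[(a)] $\varepsilon_t$ decays exponentially. The function $g_t*\varphi$ is continuous and vanishes at infinity, and $\|\mu_t*\varphi-g_t*\varphi\|\le\varepsilon_t\|\varphi\|$.
\item[(b)] $D_t(v)\to0$ as $t\to\infty$, uniformly for $v$ in bounded sets.
\item[(c)] $\inf_{|\xi|\ge\eta}\operatorname{Re}\psi(\xi)>0$ for every $\eta>0$.
\item[(d)] For $v\ne0$, the essential supremum of $|\Delta_v(\mu_t*\varphi)|$ is at least $e^{-o(t)}$ as $t\to\infty$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) We have $\varepsilon_{s+t}\le\varepsilon_s\varepsilon_t$ and $\varepsilon_{t_0}<1$. The statement about $g_t*\varphi$ follows by approximating $g_t$ in $L^1$ by continuous functions with compact support.

(b) The measure $\mu_{2t_0}$ dominates the nonzero continuous density $(g_{t_0}\wedge1)*(g_{t_0}\wedge1)$. So it dominates a multiple of the uniform law $\upsilon$ on some cube. Expand $\mu_{2t_0}^{*n}$ binomially, and use the bound $\|\delta_v*\upsilon^{*k}-\upsilon^{*k}\|_{TV}\le C|v|/\sqrt k$ and the monotonicity of $D_t$ in $t$.

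(c) We have $|\widehat\mu_{t_0}|\le\varepsilon_{t_0}+|\widehat g_{t_0}|$. The continuous function $|\widehat g_{t_0}|$ tends to zero at infinity and is less than $1-\varepsilon_{t_0}$ away from the origin.

(d) By Plancherel's formula,
\[
\|\Delta_v(\mu_t*\varphi)\|_{L^2}^2=(2\pi)^{-d}\int|e^{i\ip{\xi}{v}}-1|^2|\widehat\varphi(\xi)|^2e^{-2t\operatorname{Re}\psi(\xi)}\,d\xi\,.
\]
Restricting to small balls around $0$ shows that this is at least $e^{-o(t)}$. It is at most $2\|\varphi\|_{L^1}$ times the essential supremum in question.
\end{proof}

\subsection{Ordered functions}

Assume (i) from now on. For each $x\ne y$ and $T>0$, fix a co-adapted coupling $(X,Y)$ that is maximal at time $T$, and a function $h$ as in Lemma \ref{sign}. For $r>0$, call a Borel function $\varphi\ge0$ \emph{$r$-ordered} if, for all $x\ne y$ and $T\ge r$,
\begin{equation}\label{ordered}
h(w)\big(\varphi(w-X_{T-r})-\varphi(w-Y_{T-r})\big)\ge0\qquad dw\otimes\Pp\text{-almost everywhere.}
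\end{equation}

\begin{lemma}\label{orderedlemma}
If $\varphi$ is bounded and $r$-ordered, then $\mu_s*\varphi$ is $(r+s)$-ordered. For every sufficiently large $r$ there is an $r$-ordered bounded probability density with compact support.
\end{lemma}

\begin{proof}
For the first claim, condition \eqref{ordered} on $\mathcal F_{T-r-s}$.

Taking absolutely continuous parts in Lemma \ref{sign} shows that $g_{t_0}$ is $t_0$-ordered. A nonnegative nondecreasing function of an $r$-ordered function is again $r$-ordered. So with $\varphi=g_{t_0}\wedge1$, the function $(\mu_s*\varphi-c)^+$ is $(t_0+s)$-ordered for every $c$. By Lemma \ref{aux}(a) and (d), for large $s$ we can choose $c$ strictly between $\varepsilon_s$ and the essential supremum of $\mu_s*\varphi$. The function then has positive integral and vanishes outside the compact set $\{g_s*\varphi\ge c-\varepsilon_s\}$. Normalise it.
\end{proof}

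Fix such densities $\varphi_0$ and $\varphi_1$, where $\varphi_0$ is $r$-ordered and $\varphi_1$ is $(r+1)$-ordered. Let $m_0$ and $m_1$ be their means, and put
\[
\gamma=m_1-m_0\,.
\]
These means exist even if $L$ has no moments.

\subsection{Linearisation at large times}

Define
\[
a_s=\sup_{|v|\le1}\ \max_{i=0,1}\|\Delta_v(\mu_s*\varphi_i)\|\,.
\]
This is nonincreasing in $s$, and $a_s\ge e^{-o(s)}$ by Lemma \ref{aux}(d). Hence for every $n$ there is $s_n\ge n$ with
\[
a_{s_n-n}\le2a_{s_n}\,,
\]
since otherwise $a_s$ would decay exponentially. Suppressing the index $n$, we write
\[
a=a_{s_n}\,,\qquad A=\mu_{s_n}*\varphi_0\,,\qquad B=\mu_{s_n}*\varphi_1\,,\qquad\Theta=\mu_1*A+B\,.
\]
Let $k_n(u)\in\R^d$ be the vector with coordinates $\Delta_{e_i}A(u)/a$, so that $|k_n(u)|\le\sqrt d$. Below, $o(\cdot)$ refers to $n\to\infty$, uniformly in $u\in\R^d$ and in $v,v'$ from bounded sets.

\begin{lemma}\label{linear}
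We have
\begin{align}
A(u+v)&=A(u)+a\ip{k_n(u)}{v}+o(a)\,,\label{linA}\\
B(u)&=A(u)-a\ip{k_n(u)}{\gamma}+o(a)\,,\label{linB}\\
\Theta(u+v)&=\Theta(u)+2a\ip{k_n(u)}{v}+o(a)\,.\label{linT}
\end{align}
Moreover, $\liminf_n\sup_u|k_n(u)|>0$.
\end{lemma}

\begin{proof}
Dividing $v$ into steps of length at most one gives $\|\Delta_v(\mu_s*\varphi_i)\|\le(1+|v|)a_s$. Writing $\mu_{s_n}=\mu_n*\mu_{s_n-n}$ and using Lemma \ref{aux}(b), we get
\begin{equation}\label{second}
\|\Delta_{v'}\Delta_vA\|\le2D_n(v')(1+|v|)\,a_{s_n-n}=o(a)\,,
\end{equation}
and the same for $B$. So $J(v)=\Delta_vA(u)/a$ satisfies
\[
J(v+v')=J(v)+J(v')+o(1)\,,\qquad|J(v)|\le1+|v|\,.
\]
Fix an integer $N\ge1$, and let $j\in\mathbb Z^d$ be nearest to $Nv$. Then
\[
NJ(v)=J(j)+J(Nv-j)+o(1)=\ip{k_n(u)}{j}+J(Nv-j)+o(1)\,.
\]
Thus $|J(v)-\ip{k_n(u)}{v}|\le C_d/N+o(1)$. As $N$ is arbitrary, \eqref{linA} follows.

The same argument gives the analogue of \eqref{linA} for $B$, with a vector $k_n'(u)$. Now $A*\varphi_1=B*\varphi_0$, and $\varphi_0,\varphi_1$ are compactly supported probability densities. Therefore
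\[
A(u)-a\ip{k_n(u)}{m_1}=B(u)-a\ip{k'_n(u)}{m_0}+o(a)\,.
\]
Apply $\Delta_{e_i}$ to this relation. By \eqref{second} the two inner products contribute $o(a)$, so $k_n'=k_n+o(1)$. This proves \eqref{linB}. It also proves the last assertion, because by the definition of $a$ some difference $\Delta_vA$ or $\Delta_vB$ with $|v|\le1$ reaches $a/2$ in absolute value.

Finally, $\Delta_v(\mu_1*A)(u)=\E\,\Delta_vA(u-L_1)$. The difference $\Delta_vA(u-L_1)-\Delta_vA(u)$ is always at most $2(1+|v|)a$ in absolute value. By \eqref{second} it is $o(a)$ on each event $\{|L_1|\le K\}$. Hence $\Delta_v(\mu_1*A)=\Delta_vA+o(a)$, and \eqref{linT} follows.
\end{proof}

\subsection{All projections have the same law up to scale}

Laws with the following property were studied by Eaton \cite{Ea}.

\begin{lemma}\label{projections}
There are a symmetric real random variable $\zeta$ and a continuous even function $\tau$ on $\R^d$, positively homogeneous of degree one and positive away from $0$, such that
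\[
\ip{\xi}{L_1-\gamma}\overset{d}{=}\tau(\xi)\,\zeta\qquad\text{for all }\xi\in\R^d\,.
\]
\end{lemma}

\begin{proof}
Let $\Lambda_n(u)$ be the law of $(A(u-L_1)-B(u))/a$. By \eqref{linA} and \eqref{linB}, for any sequence $(u_n)$,
\begin{equation}\label{weak}
k_n(u_n)\to k\quad\Longrightarrow\quad\Lambda_n(u_n)\to\operatorname{Law}\big(-\ip{k}{L_1-\gamma}\big)\ \text{ weakly.}
\end{equation}

\emph{Step 1: $\Lambda_n$ is nearly constant on the level sets of $\Theta$.} Take the coupling from $(x,y)$ with horizon $T=r+s_n+1$. The function $A$ is $(T-1)$-ordered and $B$ is $T$-ordered, so \eqref{ordered} holds for both with the same function $h$. Hence, for almost every $w$,
\[
\E|A(w-X_1)-A(w-Y_1)|+|B(w-x)-B(w-y)|=|\Theta(w-x)-\Theta(w-y)|\,.
\]
Let $W_1$ be the usual Wasserstein distance on $\R$. It follows that for every $z$ and almost every $u$,
\[
W_1\big(\Lambda_n(u),\Lambda_n(u+z)\big)\le|\Theta(u)-\Theta(u+z)|/a\,.
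\]
Replace $\mu_{s_n}$ by $g_{s_n}$ in the definitions of $A$, $B$ and $\Theta$. By Lemma \ref{aux}(a), this changes them uniformly by $O(\varepsilon_{s_n})=o(a)$ and makes them uniformly continuous. Both sides of the last inequality then become continuous in $u$, so the exceptional null set disappears. Let $\widetilde\Theta\ge0$ be the modified $\Theta$. It is continuous, vanishes at infinity and satisfies \eqref{linT}. We have shown that, uniformly over all $u,u'\in\R^d$,
\begin{equation}\label{level}
W_1\big(\Lambda_n(u),\Lambda_n(u')\big)\le|\widetilde\Theta(u)-\widetilde\Theta(u')|/a+o(1)\,.
\end{equation}

\emph{Step 2: every normal direction occurs.} By Lemma \ref{linear}, after passing to a subsequence there are points $u_n$ with $k_n(u_n)\to k\ne0$. Put $c_n=\widetilde\Theta(u_n)$. Since $\widetilde\Theta(u_n-k)\ge0$, formula \eqref{linT} shows that $c_n>0$ for large $n$. So the set $\{\widetilde\Theta\ge c_n\}$ is compact and nonempty.

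Given a unit vector $e$, let $u_n^e$ minimise $\ip{e}{\cdot}$ on this set. Then
\[
\widetilde\Theta(u_n^e)=c_n\,,\qquad\widetilde\Theta(u_n^e+v)<c_n\quad\text{whenever }\ip{e}{v}<0\,.
\]
By \eqref{linT}, any limit point $k^e$ of $k_n(u_n^e)$ satisfies $\ip{k^e}{v}\le0$ for all such $v$. Thus $k^e=\rho e$ for some $\rho\ge0$. Now \eqref{weak} and \eqref{level} give
\[
\zeta:=\ip{k}{L_1-\gamma}\overset{d}{=}\rho\,\ip{e}{L_1-\gamma}\,.
\]
By Lemma \ref{aux}(c), $\zeta$ is not constant, so $\rho>0$. Set $\tau(e)=1/\rho$ and extend $\tau$ homogeneously.

The function $c\mapsto\E\arctan(c|\zeta|)$ is continuous and strictly increasing on $[0,\infty)$. Its value at $\tau(\xi)$ is $\E\arctan|\ip{\xi}{L_1-\gamma}|$. Hence $\tau$ is continuous and even. Comparing $\xi$ with $-\xi$ shows that $\zeta$ is symmetric.
\end{proof}

Subtracting $\gamma t$ from $L_t$ preserves property (i). We may therefore assume from now on that
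\begin{equation}\label{real}
\psi(\xi)=\Psi(\tau(\xi))\,,\qquad\Psi\ge0\ \text{ continuous},\quad\Psi(0)=0\,,
\end{equation}
and let $\varphi_0$, $r$, $m_0$ refer to this new process.

\subsection{The Euclidean structure}

Define the positive definite quadratic form
\[
Q(u)=\int_{\{\tau\le1\}}\ip{\xi}{u}^2\,d\xi\,.
\]

\begin{lemma}\label{quadratic}
Let $V_s=\mu_s*\varphi_0$. There are constants $c_s\in\R$ and $\alpha_s>0$ such that
\[
Q_s:=\big(c_s-V_s(m_0+\cdot)\big)/\alpha_s\longrightarrow Q\qquad\text{in }L^2_{\mathrm{loc}}(\R^d)\text{ as }s\to\infty\,.
\]
\end{lemma}

\begin{proof}
Split $V_s(m_0+\cdot)=V_s'+V_s''$, where the Fourier transforms of the two parts are carried by $\{\tau\le1\}$ and $\{\tau>1\}$. By Lemma \ref{aux}(c), $\|V''_s\|_{L^2}$ decays exponentially.

The characteristic function of the centred density $\varphi_0(m_0+\cdot)$ has real part $1+O(|\xi|^2)$ and imaginary part $O(|\xi|^3)$. Since $\psi$ is real, locally uniformly in $u$ we have
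\[
V'_s(0)-V'_s(u)=(2\pi)^{-d}\int_{\{\tau\le1\}}\Big(\tfrac12\ip{\xi}{u}^2+O(|\xi|^4)\Big)e^{-s\psi(\xi)}\,d\xi\,.
\]
By \eqref{real} and the homogeneity of $\tau$, the main term is exactly $\alpha_sQ(u)$, where
\[
\alpha_s=\frac{d+2}{2(2\pi)^d}\int_0^1\rho^{d+1}e^{-s\Psi(\rho)}\,d\rho\ge e^{-o(s)}\,.
\]
In the remainder, the region $\{|\xi|\le\eta\}$ contributes $O(\eta^2\alpha_s)$, and the rest is exponentially small by Lemma \ref{aux}(c). As $\eta$ is arbitrary, the remainder is $o(\alpha_s)$. Take $c_s=V'_s(0)$.
\end{proof}

Change coordinates linearly so that $Q(u)=|u|^2$.

\begin{lemma}\label{mirror}
For all $x\ne y$ and $t>0$, the laws $\delta_x*\mu_t$ and $\delta_y*\mu_t$ have a coupling carried by $E_{\Pi(x,y)}$.
\end{lemma}

\begin{proof}
Let $\pi_s$ be the law of $(X_t,Y_t)$ under the coupling from $(x,y)$ with horizon $T=r+s+t$. The function $V_s$ is $(T-t)$-ordered and $V_{s+t}$ is $T$-ordered. Multiply the two inequalities \eqref{ordered} and shift $w$ by $m_0$. For $dw\otimes\pi_s$-almost every $(w,x',y')$ we get
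\[
\big(Q_s(w-x')-Q_s(w-y')\big)\big(Q_{s+t}(w-x)-Q_{s+t}(w-y)\big)\ge0\,.
\]
Let $I_s(x',y')$ be the integral of the negative part of this product over $w$ in a fixed ball. Then $I_s=0$ holds $\pi_s$-almost everywhere. By Lemma \ref{quadratic}, $I_s$ converges locally uniformly to the continuous function $I$ defined in the same way from $Q$.

The measures $\pi_s$ have fixed marginals, so they have a weak limit point $\pi$, and $\pi$ is carried by $\{I=0\}$. The ball was arbitrary. Hence for $\pi$-almost every $(x',y')$,
\[
\big(|w-x'|^2-|w-y'|^2\big)\big(|w-x|^2-|w-y|^2\big)\ge0\qquad\text{for all }w\in\R^d\,.
\]
Both factors are affine in $w$, and the second is not constant. So the first is a nonnegative multiple of the second. If the multiple is zero, then $x'=y'$. If it is positive, then $\Pi(x',y')=\Pi(x,y)$. In both cases $(x',y')\in E_{\Pi(x,y)}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
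Let $\chi$ be a continuous, compactly supported, radially nonincreasing probability density. Let $u\ne u'$ with $|u|\le|u'|$, and apply Lemma \ref{mirror} to $x=-u$ and $y=-u'$. The origin lies in the closure of $\Pi(x,y)$, so $|x'|\le|y'|$ for every $(x',y')\in E_{\Pi(x,y)}$. Therefore
\[
(\mu_t*\chi)(u)-(\mu_t*\chi)(u')=\int\big(\chi(-x')-\chi(-y')\big)\,\pi(dx'\,dy')\ge0\,.
\]
Thus $\mu_t*\chi$ is radially nonincreasing. Letting $\chi$ tend to $\delta_0$ shows that $\mu_t$ is isotropic unimodal. This is (ii).

For uniqueness, assume that $L$ is isotropic unimodal. Then \eqref{real} holds with $\tau(\xi)=|\xi|$, and $Q$ is a multiple of $|u|^2$. Let $(X,Y)$ be a co-adapted coupling from $(x,y)$ that is maximal at all times. If $x=y$, it stays on the diagonal. If $x\ne y$, we may use it for every horizon in \eqref{ordered}. In the proof of Lemma \ref{mirror} the measure $\pi_s$ then does not depend on $s$, so $(X_t,Y_t)\in E_{\Pi(x,y)}$ almost surely. By Lemma \ref{construction}, $(X,Y)$ is the mirror coupling.
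\end{proof}

\section{Proof of Theorem \ref{drift}}\label{S4}

Suppose first that $b(x)=\lambda x+Sx+c$. The flow $\Phi_t$ of $b$ consists of similarities, and $p_t(x,\cdot)=\delta_{\Phi_tx}*\rho_t$, where $\rho_t$ is the law of $\int_0^te^{(\lambda I+S)(t-s)}dL_s$. This law is a weak limit of convolutions of isotropic unimodal laws, so Lemma \ref{construction} applies.

For the converse, by Lemma \ref{strict} we may assume that from every pair there is a co-adapted coupling that is maximal at all times. As in \cite{BK}, we first find a deterministic moving mirror and then read off a condition on the drift. Let $q$ be the L\'evy density and $K$ a Lipschitz constant of $b$.

\begin{lemma}\label{smalltime}
For every $x$ and $\delta>0$, the measures $s^{-1}p_s(x,dw)$ converge to $q(w-x)\,dw$ in total variation on $\{|w-x|>\delta\}$ as $s\to0$.
\end{lemma}

\begin{proof}
Let $\eta=\delta/8$ and let $L^\eta$ be $L$ with the jumps larger than $\eta$ removed. Two or more large jumps occur before time $s$ with probability $O(s^2)$.

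If there is no large jump, then $|X_s-x|\le e^{Ks}(s|b(x)|+\sup_{u\le s}|L^\eta_u|)$. By the strong Markov property and Doob's inequality,
\[
\Pp\big(\sup_{u\le s}|L^\eta_u|>4\eta\big)\le\Pp\big(\sup_{u\le s}|L^\eta_u|>\eta\big)^2=O(s^2)\,.
\]
So this case contributes $O(s^2)$ to $\{|w-x|>\delta\}$.

Exactly one large jump occurs with probability $s\,\nu(|v|>\eta)(1+o(1))$. Condition on its time and on $L^\eta$. Then $X_s=\Xi(v)$, where the jump $v$ has density proportional to $q\one_{\{|v|>\eta\}}$. The map $\Xi-\mathrm{id}$ has Lipschitz constant at most $e^{Ks}-1$, and $\Xi(0)\to x$ in probability. The image of an integrable density under such maps converges in total variation to its translate by $x$. Indeed, this follows from the change of variables formula for continuous densities with compact support, and by approximation in general.
\end{proof}

Fix $x\ne y$ and a coupling $(X,Y)$ from $(x,y)$ that is maximal at all times. We consider only times small enough that $\Pp(X_t\ne Y_t)>0$, and we let $s$ tend to zero along a fixed sequence.

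\begin{lemma}\label{moving}
There are deterministic half-spaces $\Pi_t$ with $\Pi_0=\Pi(x,y)$ such that $(X_t,Y_t)\in E_{\Pi_t}$ almost surely. Their reflections $R_t$ are right-continuous in $t$.
\end{lemma}

\begin{proof}
Apply Lemma \ref{sign} with $T=t+s$. For $(x',y')$ and $(x'',y'')$ in a set of full measure for the law of $(X_t,Y_t)$, the positive part of $p_s(x',\cdot)-p_s(y',\cdot)$ is singular to the negative part of $p_s(x'',\cdot)-p_s(y'',\cdot)$. Mutual singularity is preserved by limits in total variation. So Lemma \ref{smalltime} gives
\[
\big(q(w-x')-q(w-y')\big)\big(q(w-x'')-q(w-y'')\big)\ge0\qquad\text{for almost every }w\,.
\]
Since $q$ is strictly decreasing, $\Pi(x',y')=\Pi(x'',y'')$ if both pairs are off the diagonal. Call this half-space $\Pi_t$. Right-continuity follows from that of the paths, because $\Pi_t=\Pi(X_t,Y_t)$ on an event of positive probability.
\end{proof}

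Put $J(x',x'')=\ip{b(x')-b(x'')}{x'-x''}$.

\begin{lemma}\label{invariance}
$J(x',x'')=J(R_0x',R_0x'')$ for all $x',x''$ in the closure of $\Pi_0$.
\end{lemma}

\begin{proof}
Fix a small $t>0$. If $\varphi$ is bounded, continuous and invariant under $R_{t+s}$, then $\varphi(X_{t+s})=\varphi(Y_{t+s})$ almost surely. Condition on $\mathcal F_t$. For almost every off-diagonal value $(x',y')$ of $(X_t,Y_t)$, all $s$ in our sequence and all such $\varphi$, we obtain
\begin{equation}\label{even}
p_s\varphi(x')=p_s\varphi(y')\,.
\end{equation}

Fix such a pair, so that $x'\in\Pi_t$ and $y'=R_tx'$. For $\chi\in C_c^\infty(\Pi_t)$, put $\varphi_s=\chi+\chi\circ R_{t+s}$. Let $\mathcal L$ be the generator of \eqref{SDE}. As $s\to0$, $\mathcal L\varphi_s$ converges uniformly to the bounded continuous function $\mathcal L\varphi_0$. For small $s$ we have $\varphi_s(x')=\chi(x')$ and $\varphi_s(y')=\chi(R_{t+s}y')$. Dynkin's formula turns \eqref{even} into
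\[
\chi(R_{t+s}y')-\chi(x')=s\big(\mathcal L\varphi_0(x')-\mathcal L\varphi_0(y')\big)+o(s)\,.
\]
The noise terms in $\mathcal L\varphi_0$ cancel, because $L$ is rotationally invariant. With $\bar R$ the linear part of $R_t$, the bracket equals $\ip{b(x')-\bar Rb(y')}{\nabla\chi(x')}$. Choosing $\chi$ equal to a coordinate function near $x'$, we find
\[
R_{t+s}y'=x'+s\big(b(x')-\bar Rb(y')\big)+o(s)\,.
\]
For a second such pair $(x'',y'')$ we have $|R_{t+s}y'-R_{t+s}y''|^2=|x'-x''|^2$. The terms of order $s$ in this identity give $J(x',x'')=J(R_tx',R_tx'')$.

By continuity, this holds for all $x',x''$ in the support of the law of $X_t$ on $\{X_t\ne Y_t\}$. That law is $(p_t(x,\cdot)-p_t(y,\cdot))^+$. By Lemma \ref{smalltime}, it charges any given closed ball in $\Pi_0\setminus\{x\}$ once $t$ is small. Letting $t\to0$ proves the claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{drift}]
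The quantity $J(x',x'')/|x'-x''|$ is additive under subdivision of the segment $[x',x'']$. Splitting a segment where it crosses $\partial\Pi_0$, we see that Lemma \ref{invariance} holds for all $x',x''$. Since $\Pi_0$ is an arbitrary half-space, $J$ is invariant under all isometries. So $J(x',x'')/|x'-x''|$ is a continuous additive function of $|x'-x''|$, and $J(x',x'')=\lambda|x'-x''|^2$ for some $\lambda$.

The map $S(x)=b(x)-b(0)-\lambda x$ thus satisfies $S(0)=0$ and $\ip{S(x')-S(x'')}{x'-x''}=0$. It follows that $\ip{S(x')}{x''}=-\ip{x'}{S(x'')}$, so $S$ is linear and skew-symmetric.
\end{proof}

\section{Additional proofs and examples}\label{S5}

\begin{proof}[Proof of Theorem \ref{sharp}]
Let $\eta=t/n$, and let $X^\eta$ solve \eqref{SDE} with $L$ replaced by the step process $L^{(\eta)}_s=L_{\eta\lfloor s/\eta\rfloor}$. In each step, $X^\eta$ follows the flow of $b$ for time $\eta$ and then makes a jump with law $\mu_\eta$.

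We first check that $X^\eta_t\to X_t$ almost surely. Put $Z^\eta=X^\eta-L^{(\eta)}$ and $Z=X-L$. The one-sided Lipschitz condition gives
\[
\tfrac{d}{ds}|Z^\eta|\le C|Z^\eta|+|b(L^{(\eta)})|\,,\qquad
\tfrac{d}{ds}|Z^\eta-Z|\le C|Z^\eta-Z|+|b(Z^\eta+L^{(\eta)})-b(Z^\eta+L)|\,.
\]
By the first inequality, $Z^\eta$ is bounded on $[0,t]$ uniformly in $\eta$. So the last term in the second is bounded and tends to zero at the continuity points of $L$. Gronwall's inequality gives the convergence. The same applies to the corresponding approximation $U^\eta$ of $U$.

Couple two copies $X^\eta$ and $Y^\eta$ by using the coupling of Lemma \ref{static} for each jump, and equal jumps when the positions agree. Let $\phi_\eta$ be the flow of $\beta$, and let $F$ be odd, bounded, continuous and nondecreasing. If the copies are at distance $r$, then by \eqref{profile} their distance after the flow is some $r'\le\phi_\eta(r)$. If $r'>0$, let $\ell$ be the signed distance to their bisector. After the jump the new positions $x',y'$ satisfy
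\[
2F(|x'-y'|)=F(2\ell(x'))-F(2\ell(y'))\,.
\]
So the expectation of $F(|x'-y'|)$ is $\E F(r'+2L^1_\eta)$, and this is also true if $r'=0$. It is at most
\[
(\mathcal TF)(r):=\E F\big(\phi_\eta(r)+2L^1_\eta\big)\,.
\]
The function $\mathcal TF$ is again odd, bounded, continuous and nondecreasing. By induction,
\[
\E F(|X^\eta_t-Y^\eta_t|)\le(\mathcal T^nF)(r)=\E F(U^\eta_t)\,.
\]
Any weak limit point of the laws of $(X^\eta_t,Y^\eta_t)$ is a coupling of $p_t(x,\cdot)$ and $p_t(y,\cdot)$ with $\E F(|X_t-Y_t|)\le\E F(U_t)$ for all such $F$. Take $F(u)=\operatorname{sgn}(u)\min\{1,j(|u|-a)^+\}$ and let $j\to\infty$. This gives the tail bound, and integration against $df$ gives \eqref{bound}.

Now let $\beta$ be concave on $[0,\infty)$, and set
\[
b(x)=\big(\tfrac12\beta(2x_1),-Kx_2,\dots,-Kx_d\big)\,,
\]
where $K$ is a Lipschitz constant of $\beta$ if $d\ge2$. For $z=x-y$, inequality \eqref{odd} gives
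\[
\ip{b(x)-b(y)}{z}\le\beta(|z_1|)|z_1|-K(|z|^2-z_1^2)\le\beta(|z|)|z|\,.
\]
The last step is trivial for $d=1$, and for $d\ge2$ it holds because $r\beta(r)+Kr^2$ is nondecreasing. So $b$ satisfies \eqref{profile}.

For $x=-y=re_1/2$, the variables $2X^1_t$ and $-2Y^1_t$ both have the law of $U_t$. Let $f$ be a bounded cost with odd extension $F$. By \eqref{odd}, every coupling satisfies
\[
\E f(|X_t-Y_t|)\ge\tfrac12\E\big(F(2X^1_t)-F(2Y^1_t)\big)=\E F(U_t)=\int_{[0,\infty)}G_t(r,a)\,df(a)\,.
\]
Unbounded costs follow by monotone convergence, since $G_t\ge0$.
\end{proof}

\begin{example}
Each of the following processes satisfies Assumption \ref{A1} but not condition (ii) of Theorem \ref{main}:
\begin{itemize}
\item a one-dimensional stable, tempered stable or gamma process whose L\'evy measure is not symmetric;
\item a process with $d\ge2$ independent symmetric $\alpha$-stable coordinates, $\alpha<2$;
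\item the independent sum of an isotropic stable process of index $\alpha<2$ and a Brownian motion whose covariance is not a multiple of the identity;
\item a compound Poisson process whose jump density vanishes near the origin, as in \cite[Example 1.7]{Ma}.
\end{itemize}
For each of them and each strict cost, there are starting points and a time at which no co-adapted coupling is optimal. The same is true of the compound Poisson processes with non-symmetric unimodal jump densities treated in \cite{KMM}. Thus the best Markovian coupling found there does not always attain the unconstrained transport cost.
\end{example}

\begin{example}
Let $\psi(\xi)=|\xi|^\alpha$ with $0<\alpha\le2$, and suppose that $\ip{b(x)-b(y)}{x-y}\le K|x-y|^2$ for some $K\in\R$. With $\beta(r)=Kr$, the variable $U_t$ has the law of $e^{Kt}(r+2\sigma_tL^1_1)$, where $\sigma_t^\alpha=\int_0^te^{-\alpha Ks}ds$. The density of $L_1^1$ is at most $\Gamma(1+1/\alpha)/\pi$, so Theorem \ref{sharp} gives
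\[
\tfrac12\|p_t(x,\cdot)-p_t(y,\cdot)\|_{TV}\le\Pp\big(2\sigma_t|L_1^1|<|x-y|\big)\le\frac{\Gamma(1+1/\alpha)}{\pi\sigma_t}\,|x-y|\,.
\]
In every dimension the first inequality is attained by $b(x)=Kx$, and the constant in the second cannot be improved.
\end{example}

\end{document}
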